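\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\act}{\mathbf{act}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bs}{\backslash}

\begin{document}
\title[Bundles on $\PP^1$ and the regular bimodule]{Bundles on $\PP^1$ and the Hecke algebra of the 1st congruence subgroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
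Let $G$ be a split reductive group over a finite field $\kk$. Braverman and Kazhdan showed that the finitely supported functions on $G$-bundles on $\PP^1$, trivialized at $0$ and $\infty$, form the regular bimodule over the Hecke algebra of $G(\kk((t)))$ relative to the first congruence subgroup. We give a short group-theoretic proof. Moving along a segment in an apartment shows that the trivial bundle gives a generator, and counting double cosets shows that this generator is free. The invertibility of the finite Radon transform, which the original proof quotes, is proved here in the same manner.
\end{abstract}
\maketitle

\section{Introduction and setup}

\subsection{}
Throughout, $\kk$ is a finite field of characteristic $p$, and $G$ is a split connected reductive $\kk$-group with split maximal torus $T$. Put
\[
\OO=\kk[[t]],\qquad \KK=\kk((t)),\qquad K=G(\OO),\qquad K_1=\ker(K\to G(\kk)).
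\]
All functions take values in a field $F$ of characteristic different from $p$. Let $A$ be the convolution algebra of finitely supported functions on $K_1\bs G(\KK)/K_1$, where $K_1$ has volume $1$. We identify $g\in G(\kk)$ with the characteristic function of $K_1g$.

\subsection{Bundles on $\PP^1$ and the main theorem}
Consider the isomorphism classes of $G$-bundles on $\PP^1_{\kk}$ with trivialized fibers at $0$ and $\infty$, and let $V$ be the space of finitely supported functions on this set. Hecke modifications at the two points, taken in the coordinates $t$ and $t^{-1}$, give commuting left actions $\star_0$ and $\star_\infty$ of $A$ on $V$. They are interchanged by the involution $\sigma$ of $V$ induced by $t\mapsto t^{-1}$.

Let $\delta\in V$ be the characteristic function of the trivial bundle with its standard trivializations, and define
\[
\act:A\to V,\qquad \act(a)=a\star_0\delta .
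\]

\begin{theorem}[Braverman--Kazhdan]\label{main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The map $\act$ is bijective.
\item The map $\iota=\act^{-1}\circ\sigma\circ\act$ is an anti-involution of $A$. If $A$ acts on $V$ on the left by $\star_0$ and on the right by $v\cdot b=\iota(b)\star_\infty v$, then $\act$ is an isomorphism of $A$-bimodules.
\item We have $\iota(g)=g^{-1}$ for $g\in G(\kk)$, and $\iota$ fixes every $K$-bi-invariant element of $A$.
\end{enumerate}
\end{theorem}

Since the endomorphisms of the regular bimodule are the multiplications by central elements, we get the following.

\begin{corollary}\label{center}
The algebra $\End_{A\otimes A}(V)$ is the center of $A$.
\end{corollary}

For $F$ algebraically closed of characteristic $0$, these are Theorem 1.1 and Corollary 1.2 of \cite{BK}, together with the two properties of $\iota$ stated there. The purpose of this note is to prove them more simply. We do not discuss the applications given in \cite{BK}.

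\subsection{Earlier work}
The proof in \cite{BK} filters $A$ and $V$ and computes the associated graded of $\act$. This requires describing the strata of two moduli stacks, by means of Harder--Narasimhan and Jantzen filtrations, and a correspondence between these strata, by means of transversal slices in the affine Grassmannian. The graded map turns out to be a Radon transform between opposite parabolics of $G(\kk)$. Its invertibility is then quoted from Dipper--Du \cite{DD} and Howlett--Lehrer \cite[Theorem 2.4]{HL}. For Iwahori level structures see \cite{Pr}, and for a sheaf-theoretic counterpart with Borel-type level see \cite[\S 9]{Ta}.

We do not compute the graded map, and we use none of the geometry just listed. Besides the basic structure theory of reductive groups, we quote only the Cartan and Birkhoff decompositions (Subsection \ref{decomp}) and the standard description of parahoric subgroups (Subsection \ref{parahoric}).

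The following ideas are borrowed. The map $\act$ and the construction of $\iota$ come from \cite{BK}, where the stabilizers in Lemma \ref{count} also appear. Lemma \ref{finite} is a form of the theorem of \cite{DD,HL} for opposite parabolics. Our proof of it follows \cite{HL} in isolating one term of a sum over a unipotent radical and treating the others by induction; we run this induction along a ray of cocharacters. Applying that theorem in the reductive quotients of parahoric subgroups, in order to pass from one facet to another, is a known device for depth zero representations; see \cite{MP} and \cite[\S 6]{Da}.

\subsection{Sketch of the proof of Theorem \ref{main}}\label{sketch}
Let $\Lam$ be the cocharacter lattice of $T$ and $\Lam^+$ its dominant part. Fix a Euclidean norm on $\Lam_\RR=\Lam\otimes\RR$ invariant under the Weyl group. Both the $K$-double cosets in $G(\KK)$ and the $G$-bundles on $\PP^1$ are labelled by $\Lam^+$. For $r\ge0$, let $A_{\le r}\subset A$ and $V_{\le r}\subset V$ consist of the functions supported where the label $\lam$ satisfies $|\lam|\le r$.

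\medskip
{\em Step 1.} Comparing the orders of two subgroups of $G(\kk)\times G(\kk)$, we show in Section \ref{sec-count} that
\begin{equation}\label{dim}
\dim A_{\le r}\le \dim V_{\le r}<\infty .
\end{equation}

{\em Step 2.} Let $U$ and $U^-$ be the unipotent radicals of opposite parabolics in a finite reductive group. We show in Section \ref{sec-finite} that a $U$-invariant linear map takes all of its values on $U^-$-fixed vectors.

\medskip
{\em Step 3.} The characteristic function of a bundle of type $\lam$ comes from a local function fixed by $t^{-\lam}K_1t^{\lam}$, and we want it to come from one fixed by $K_1$. In Section \ref{sec-walk} we move from $\lam$ to $0$ in the apartment, applying Step 2 at every wall. The result is
\begin{equation}\label{onto}
V_{\le r}\subset\act(A_{\le r}).
\end{equation}

Together, \eqref{dim} and \eqref{onto} give assertion (i) of the theorem. The other assertions are formal consequences.

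\section{Double cosets and proof of (\ref{dim})}\label{sec-count}

\subsection{Parabolic subgroups}\label{notation}
Let $H$ be a split connected reductive $\kk$-group with maximal torus $T$. A cocharacter $\lam\in\Lam$ defines a parabolic subgroup of $H$ with a Levi decomposition, and we write $P_\lam=U_\lam L_\lam$ for the groups of $\kk$-points. The roots of $U_\lam$ are those with $\alpha(\lam)>0$, and the roots of $L_\lam$ are those with $\alpha(\lam)=0$.

An element $h\in H(\kk)$ lies in $P_\lam$ if and only if $\lim_{s\to0}\lam(s)h\lam(s)^{-1}$ exists, and this limit is then its projection to $L_\lam$. The group $U_\lam$ is generated by its root subgroups, $\#U_\lam=\#U_{-\lam}$ is a power of $p$, and $U_{-\lam}\cap P_\lam=\{1\}$. In this section $H=G$.

\subsection{The Cartan and Birkhoff decompositions}\label{decomp}
Write $t^\lam=\lam(t)$, and let $\Gamma$ be the kernel of the evaluation map $G(\kk[t^{-1}])\to G(\kk)$ at $\infty$. It is a discrete subgroup of $G(\KK)$, and $\Gamma\cap K_1=\{1\}$. We use the decompositions
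\[
G(\KK)=\bigsqcup_{\lam\in\Lam^+}Kt^\lam K
=\bigsqcup_{\lam\in\Lam^+}Kt^\lam G(\kk[t^{-1}]).
\]
For the first see \cite[3.3.3]{Ti}. The second expresses the Grothendieck--Harder classification: every $G$-bundle on $\PP^1_\kk$ is induced from $\mathcal O(1)$ by a unique dominant cocharacter \cite{Ha,Gi}.

In particular, every bundle is glued from trivial bundles on the formal disc at $0$ and on $\PP^1\setminus\{0\}$. Thus $V$ is the space of finitely supported functions on $K_1\bs G(\KK)/\Gamma$. In these terms $\delta=1_{K_1\Gamma}$, and $\star_0$ is convolution on the left. Hence
\begin{equation}\label{actformula}
\act(a)(g)=\sum_{h\in K_1\bs G(\KK)}a(gh^{-1})\,\delta(h)=\sum_{\gamma\in\Gamma}a(g\gamma).
\end{equation}

\subsection{The count}
Put
\[
X_\lam=K_1\bs Kt^\lam K/K_1,\qquad
Y_\lam=K_1\bs Kt^\lam G(\kk[t^{-1}])/\Gamma .
\]
The group $G(\kk)\times G(\kk)$ acts transitively on each of these sets, by $(g,h):y\mapsto gyh^{-1}$, so both are finite. The space $A_{\le r}$ (resp.\ $V_{\le r}$) consists of the functions on the union of the $X_\lam$ (resp.\ $Y_\lam$) with $|\lam|\le r$. So \eqref{dim} follows from the next lemma.

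\begin{lemma}\label{count}
We have $\#X_\lam\le\#Y_\lam$.
\end{lemma}

\begin{proof}
We compare the stabilizers of the class of $t^\lam$. The group $L_\lam$ commutes with $t^\lam$, and both $t^{-\lam}U_{-\lam}t^\lam$ and $t^\lam U_\lam t^{-\lam}$ lie in $K_1$. So the stabilizer in $X_\lam$ contains all pairs $(u'l,ul)$ with $u'\in U_{-\lam}$, $u\in U_\lam$ and $l\in L_\lam$. Its order is at least $\#L_\lam\cdot(\#U_\lam)^2$.

Now suppose that $(g,h)$ fixes the class of $t^\lam$ in $Y_\lam$. Then $\kappa t^\lam=t^\lam\gamma$ for some $\kappa\in K$ and $\gamma\in G(\kk[t^{-1}])$ with $\kappa(0)=g$ and $\gamma(\infty)=h$. Embed $G$ in $\GL(N)$ so that $t^\lam=\operatorname{diag}(t^{\lam_1},\dots,t^{\lam_N})$. The matrix entries satisfy
\[
\kappa_{ij}=t^{\lam_i-\lam_j}\gamma_{ij},\qquad \kappa_{ij}\in\kk[[t]],\qquad\gamma_{ij}\in\kk[t^{-1}].
\]
Hence $\kappa_{ij}$ and $\gamma_{ij}$ vanish if $\lam_i<\lam_j$, and they are the same constant if $\lam_i=\lam_j$. Therefore $g$ and $h$ lie in $P_\lam$ and have the same projection to $L_\lam$. So this stabilizer has order at most $\#L_\lam\cdot(\#U_\lam)^2$.
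\end{proof}

\section{Opposite parabolics over a finite field}\label{sec-finite}

In this section $H$ is any group as in Subsection \ref{notation}.

\begin{lemma}\label{finite}
Let $\xi\in\Lam$, and let $E$ be a representation of $H(\kk)$ over $F$. Let $\phi:E\to E'$ be a linear map with $\phi(ue)=\phi(e)$ for all $u\in U_\xi$ and $e\in E$. Then $\phi(E)=\phi(E^{U_{-\xi}})$.
\end{lemma}

\begin{proof}
Write $P=UL$ for $P_\xi=U_\xi L_\xi$, and put $U^-=U_{-\xi}$. Dividing $E'$ by $\phi(E^{U^-})$, we may assume that $\phi$ vanishes on $E^{U^-}$, and we must show that $\phi=0$. We argue by induction on $\dim H$.

\smallskip
(a) {\em If $\mu$ is a Weyl conjugate of $\xi$ and $P_\mu\neq P$, then $\phi$ vanishes on $E^{U_\mu}$.}

Choose an integer $n>0$ divisible by all the nonzero numbers $\alpha(\xi)$, and put
\[
\eta_i=n\mu-i\xi,\qquad E_i=E^{U_{\eta_i}}\qquad(i=0,1,2,\dots).
\]
No $\eta_i$ is central. Indeed, for $i=0$ this would give $P_\mu=H(\kk)=P$. For $i>0$ it would give $n\alpha(\mu)=i\alpha(\xi)$ for all roots $\alpha$, and again $P_\mu=P$. So the induction hypothesis applies to the Levi subgroup $L_{\eta_i}$ acting on $E_i$, and gives
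\[
\phi(E_i)=\phi\bigl(E_i^{\,U^-\cap L_{\eta_i}}\bigr).
\]

For any root $\alpha$, the numbers $\alpha(\eta_i)$ and $\alpha(\eta_{i+1})$ are either equal or consecutive multiples of $\alpha(\xi)$. So if $\alpha(\eta_{i+1})>0$, then either $\alpha(\eta_i)>0$, or $\alpha(\eta_i)=0$ and $\alpha(\xi)<0$. This means that
\[
U_{\eta_{i+1}}\subset U_{\eta_i}\cdot(U^-\cap L_{\eta_i}),
\]
and therefore $\phi(E_i)\subset\phi(E_{i+1})$. For large $i$ we have $U^-\subset U_{\eta_i}$, so $\phi(E_i)=0$. Hence $\phi$ vanishes on $E_0=E^{U_\mu}$.

\smallskip
(b) {\em If $e\in E^U$ and $g\in H(\kk)\setminus P$, then $\phi(ge)=0$.}

By the Bruhat decomposition, $g=ul\dot wb$ with $u\in U$, $l\in L$, $b\in P$ and $\dot w\notin P$ a representative of an element $w$ of the Weyl group. Since parabolics are self-normalizing, $P_{w\xi}\ne P$. The vector $\dot wbe$ is fixed by $U_{w\xi}$. As $l$ normalizes $U$ and $U^-$, the map $\phi\circ l$ satisfies the same hypotheses as $\phi$. So (a) gives $\phi(ge)=(\phi\circ l)(\dot wbe)=0$.

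\smallskip
Now let $e\in E^U$. The vector $\sum_{u\in U^-}ue$ is fixed by $U^-$, and $U^-\cap P=\{1\}$. Hence, by (b),
\[
0=\phi\Bigl(\sum_{u\in U^-}ue\Bigr)=\phi(e).
\]
Finally, $\phi(E)=\phi(E^U)$, as one sees by averaging over the $p$-group $U$. Thus $\phi=0$.
\end{proof}

\section{Parahoric subgroups and proof of (\ref{onto})}\label{sec-walk}

\subsection{Parahoric subgroups}\label{parahoric}
Let $u_\alpha:\mathbb G_a\to G$ be the root subgroups, defined over $\kk$. For $x\in\Lam_\RR$, define two subgroups of $G(\KK)$:
\begin{align*}
J_x&=\bigl\langle\, T(\OO),\ u_\alpha(c)\ :\ \val(c)+\alpha(x)\ge0\,\bigr\rangle,\\
J_x^+&=\bigl\langle\, T(\OO)\cap K_1,\ u_\alpha(c)\ :\ \val(c)+\alpha(x)>0\,\bigr\rangle .
\end{align*}
We need the following standard facts; see \cite[\S\S 1--3]{Ti} and \cite[\S 3]{MP}.

\begin{enumerate}[label=(\arabic*)]
\item For $\lam\in\Lam$ we have $J_\lam=t^{-\lam}Kt^\lam$ and $J_\lam^+=t^{-\lam}K_1t^\lam$.
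\item The group $J_x^+$ is normal in $J_x$, and $J_x/J_x^+=H_x(\kk)$ for a split connected reductive group $H_x$ with maximal torus $T$. The roots of $H_x$ are the roots $\alpha$ of $G$ with $\alpha(x)\in\ZZ$. The root subgroup of such an $\alpha$ is the image of $\{u_\alpha(ct^{-\alpha(x)}):c\in\kk\}$.
\item The group $G(\KK)$ acts by isometries on its extended building, a metric space that contains $\Lam_\RR$ isometrically. The group $J_x$ fixes $x$, and $t^{-\lam}\cdot0=\lam$.
\end{enumerate}

Let $d$ be the distance in the building. By (1) and (3), $d(0,g^{-1}\cdot0)=|\lam|$ for $g\in Kt^\lam K$.

\subsection{Summation over $\Gamma$}
Let $C$ be the space of finitely supported functions on $K_1\bs G(\KK)$, with $G(\KK)$ acting by right translations. Thus $A=C^{K_1}$. By \eqref{actformula}, $\act$ is the restriction to $A$ of the map
\[
S:C\to V,\qquad (Sf)(g)=\sum_{\gamma\in\Gamma}f(g\gamma).
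\]
This map is $\Gamma$-invariant. It commutes with right translations by $G(\kk)$, because $G(\kk)$ normalizes $\Gamma$. Moreover,
\begin{equation}\label{point}
S(1_{K_1g})=\#(\Gamma\cap g^{-1}K_1g)\cdot1_{K_1g\Gamma}.
\end{equation}
The factor is the order of a finite subgroup of a pro-$p$ group, so it is invertible in $F$.

\subsection{Moving from $\lam$ to $0$}
Fix $\lam\in\Lam^+$ with $|\lam|\le r$. Choose an integer $n>0$ divisible by all the nonzero numbers $\alpha(\lam)$, and put $x_i=\frac in\lam$ for $0\le i\le n$. Then no integer lies strictly between $\alpha(x_{i-1})$ and $\alpha(x_i)$, for any root $\alpha$.

Let $C_i$ be the space of $J_{x_i}^+$-fixed functions in $C$ that are supported on
\[
\{\,g\in G(\KK)\ :\ d(x_i,g^{-1}\cdot0)\le r-|x_i|\,\}.
\]
Since $J_{x_i}$ fixes $x_i$, the space $C_i$ is a representation of $H_{x_i}(\kk)$. Note that $C_0=A_{\le r}$.

\begin{lemma}\label{cross}
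For $1\le i\le n$ we have $S(C_i)\subset S(C_{i-1})$.
\end{lemma}

\begin{proof}
Let $U$ and $U^-$ be the subgroups $U_\lam$ and $U_{-\lam}$ of $H_{x_i}(\kk)$. By (2), $U$ is generated by the images of elements $u_\alpha(ct^{-\alpha(x_i)})$ with $c\in\kk$ and $\alpha(x_i)$ a positive integer. These elements lie in $\Gamma$. So $S$ is $U$-invariant on $C_i$, and Lemma \ref{finite} gives $S(C_i)=S(C_i^{U^-})$.

It remains to see that $C_i^{U^-}\subset C_{i-1}$. If $\val(c)+\alpha(x_{i-1})>0$, then $\val(c)+\alpha(x_i)\ge0$ by the choice of $n$, and equality forces $\alpha(\lam)<0$. So $J_{x_{i-1}}^+$ is contained in the preimage of $U^-$ in $J_{x_i}$, and hence fixes $C_i^{U^-}$. The condition on supports follows from the triangle inequality, since $d(x_{i-1},x_i)=|x_i|-|x_{i-1}|$.
\end{proof}

\subsection{End of the proof of (\ref{onto})}
Let $h\in G(\kk)$. By (1) and (3), the function $1_{K_1ht^\lam}$ lies in $C_n$. So Lemma \ref{cross} and \eqref{point} give
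\[
1_{K_1ht^\lam\Gamma}\in S(C_n)\subset S(C_0)=\act(A_{\le r}).
\]
The space $\act(A_{\le r})$ is stable under right translations by $G(\kk)$. Hence it contains the characteristic function of every point of $Y_\lam$. This proves \eqref{onto}.

\section{Proof of Theorem \ref{main}}

\subsection{Proof of (i)}
By \eqref{dim} and \eqref{onto},
\[
\dim V_{\le r}\le\dim\act(A_{\le r})\le\dim A_{\le r}\le\dim V_{\le r}<\infty .
\]
So $\act$ maps $A_{\le r}$ bijectively onto $V_{\le r}$. Taking the union over $r$ proves (i).

\subsection{Proof of (ii)}
Clearly $\iota^2=1$. Since $\sigma$ fixes $\delta$ and interchanges the two actions, we have $\iota(a)\star_0\delta=a\star_\infty\delta$. The two actions commute, so
\[
\iota(ab)\star_0\delta=a\star_\infty(\iota(b)\star_0\delta)
=\iota(b)\star_0(a\star_\infty\delta)=\iota(b)\iota(a)\star_0\delta .
\]
By (i), this gives $\iota(ab)=\iota(b)\iota(a)$. The map $\act$ is left $A$-linear by definition. It is right $A$-linear because
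\[
\act(a)\cdot b=a\star_0(\iota(b)\star_\infty\delta)=a\star_0(b\star_0\delta)=\act(ab).
\]

\subsection{Proof of (iii)}
For $g\in G(\kk)$, the function $\act(g)$ is the characteristic function of the trivial bundle with two trivializations that differ by $g$. Exchanging the trivializations replaces $g$ by $g^{-1}$, so $\iota(g)=g^{-1}$.

If $a\in A$ is $K$-bi-invariant, then by \eqref{actformula} the function $\act(a)$ depends only on the underlying bundle. The map $t\mapsto t^{-1}$ preserves the isomorphism class of $\mathcal O(1)$, and hence that of every $G$-bundle. So $\sigma$ fixes $\act(a)$, which means that $\iota(a)=a$. \qed

\end{document}
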